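\documentclass[12pt]{amsart}
\usepackage{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{hyp}{Hypothesis}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Prop}[Theorem]{Proposition}
\newtheorem{Cor}[Theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{Def}[Theorem]{Definition}
\newtheorem{Rem}[Theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Od}{\mathbb{O}_d}
\newcommand{\Oi}{\mathring{\Omega}}
\newcommand{\Ki}{\mathring{K}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}

\title[Discontinuous monotone solutions of master equations]{Discontinuous monotone solutions for mean field games master equations: existence and uniqueness in finite state space}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove existence and uniqueness for finite state mean field games master equations whose coefficients are only continuous and monotone. The state lives in a compact convex set, and a common noise is allowed under a mild condition on its jumps. No Lipschitz bound, no strong monotonicity and no lower bound on the discount rate is required. The solution is a monotone graph, characterized by an extension of Bertucci's notion of monotone solution. The value may be constrained to a convex set, which covers time dependent optimal stopping and impulse control with cycles. Two examples with smooth data show that discontinuous solutions cannot be avoided.
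\end{abstract}

\maketitle
\tableofcontents

\section*{Introduction}
This paper deals with the master equation of a monotone mean field game (MFG) with finitely many states. Bertucci \cite{B21} introduced monotone solutions for this equation. His main theorem is that monotone coefficients admit at most one continuous monotone solution. His existence results ask for much more: Lipschitz coefficients, strong monotonicity and, for stationary problems, a restriction on the discount rate. We show that this gap cannot be closed among continuous functions. We then close it among monotone graphs, up to a condition on the jumps of the common noise.

\subsection*{General introduction}
MFG and their master equation go back to Lasry and Lions \cite{LL,Lions}. Classical solutions are constructed in \cite{CDLL}, and the common jumps that we consider come from \cite{BLL19}. After \cite{B21}, monotone solutions were extended to continuous state spaces in \cite{B23,CS} and to the $L^2$-monotone setting in \cite{Mey}. They were used to pass from discrete to continuous state spaces in \cite{BC}, and were compared with other weak solutions in \cite{LLMW}. A recent account is the monograph \cite{B26}.

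\subsection*{Regularity of the solution and existence}
As far as we know, every existence result for monotone solutions goes through a modulus of continuity for the solution. In finite state space, strong monotonicity yields Lipschitz solutions \cite{Lions,B21,BLL21,BM}, and a strict monotonicity condition yields classical solutions for the models of \cite{GMWZ}. The weakest regularity we know of is in the work of Meynard \cite{Mey}, who reaches H\"older or uniformly continuous solutions under sufficiently strong monotonicity.

We use no modulus of continuity. Our main result, Theorem \ref{main}, gives a unique solution for continuous monotone coefficients, for every positive discount rate in the stationary case, and for initial data which may be discontinuous. The uniqueness theorems of \cite{B21} become a comparison estimate for discontinuous and possibly unbounded solutions (Theorem \ref{comp}). The stationary solution also satisfies the equation almost everywhere outside the contact set (Proposition \ref{ae}).

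The larger class is needed. Proposition \ref{ex1} exhibits smooth, Lipschitz, strongly monotone coefficients with no continuous stationary solution when the discount rate is small. Thus a restriction on this rate, expected in \cite[Remark 1.4]{B21} to be technical, is necessary for continuity. Proposition \ref{ex2} exhibits smooth monotone data which produce a discontinuity in finite time.

\subsection*{Optimal stopping and impulse control}
MFG of optimal stopping are studied at the level of equilibria in \cite{B18,CDD}, among others. For their master equation, \cite{B21} proves existence in the stationary case under the strong assumptions above, and leaves the time dependent case open. For impulse control it proves uniqueness when the allowed jumps form no cycle, and it has no existence result. In both problems the value is constrained to a convex set. We treat such constraints in general, and obtain existence and uniqueness for both problems, stationary or not, with cycles allowed (Theorem \ref{orthant}).

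\subsection*{A comment on the method}
The study of $\la U(x)-V(y),x-y\ra$ is due to Lions \cite{Lions}, and the test functions we use are those of \cite{B21}. Our upper limits of graphs are modeled on the half-relaxed limits of Barles and Perthame \cite{BP}, and the convergence proof follows the pattern of Barles and Souganidis \cite{BS}. Multivalued monotone maps appear as initial data of master equations in \cite{BLL21}. For potential problems without noise, the evolution of the graph of a subdifferential is described by Rockafellar and Wolenski \cite{RW}. What we add is an a priori bound which follows from monotonicity, a comparison principle in the class defined by this bound, and a time discretization which handles all the constraints in one variational inequality.

\subsection*{Structure of the paper}
Section 1 contains the hypotheses and some elementary facts. Section 2 defines the solutions and proves comparison and stability. Existence is proved in Section 3. Section 4 returns to the setting of \cite{B21}, including optimal stopping and impulse control. The two examples are in Section 5.

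\subsection*{Notations}
\begin{itemize}
\item $\mathring A$ is the interior of $A$. For $A$ convex and $x\in A$, $N_A(x)=\{\zeta : \la \zeta,y-x\ra\le 0\ \forall y\in A\}$.
\item A set $S\subset\R^n\times\R^n$ is monotone if $\la p-q,x-y\ra\ge0$ for all $(x,p),(y,q)\in S$. We write $S(x)=\{p:(x,p)\in S\}$ and identify maps with their graphs.
\item For a set $\Gamma$ of triples $(t,x,p)$, $\Gamma_t=\{(x,p):(t,x,p)\in\Gamma\}$.
\item The upper limit of a sequence of sets $S_k$ is the set of cluster points of sequences $\xi_k\in S_k$. It is closed.
\item $\Od=[0,\infty)^d$, $B_R=\{x\in\Od:|x|_1\le R\}$ and $\mathbf 1=(1,\dots,1)$.
\item Statements of \cite{B21} are numbered as in its arXiv version.
\end{itemize}

\section{Preliminary results}
Let $\Omega\subset\R^d$ be compact and convex and let $K\subset\R^d$ be closed and convex, both with nonempty interior. We look for a function $U$ of $x\in\Omega$, with values in $K$, which solves
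\begin{equation}\label{me}
\partial_tU+rU+(F(x,U)\cdot\nabla_x)U+\lambda\big(U-T^*U(t,Tx)\big)=G(x,U),\qquad U(0,\cdot)=U_0,
\end{equation}
where $r\ge0$, or the stationary equation
\begin{equation}\label{sme}
rU+(F(x,U)\cdot\nabla_x)U+\lambda\big(U-T^*U(Tx)\big)=G(x,U),
\end{equation}
where $r>0$. Here $\lambda\ge0$ is the intensity of the common noise and $T$ is an affine map with $T(\Omega)\subset\Omega$. We denote by $T^*$ the transpose of its linear part, so that $\la T^*p,x-y\ra=\la p,Tx-Ty\ra$. If $\lambda=0$ we take $T=\mathrm{Id}$. Formally, the two constraints add $N_\Omega(x)$ to $G$ and $N_K(U)$ to $F$. The usual master equation is the case $K=\R^d$.

\begin{hyp}\label{mon}
The map $(G,F):\Omega\times K\to\R^{2d}$ is continuous and monotone.
\end{hyp}

\begin{hyp}\label{inw}
There exist $\bar p\in K$ and $C\ge0$ such that $\la F(y,\bar p),p-\bar p\ra\ge-C$ whenever $y\in\Omega$, $p\in K$ and $p-\bar p\in N_\Omega(y)$.
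\end{hyp}

\begin{hyp}\label{jump}
$T(\Oi)\subset\Oi$.
\end{hyp}

Hypothesis \ref{inw} is automatic if $K$ is bounded. It also holds if the drift $-F(\cdot,\bar p)$ does not point out of $\Omega$ for one value $\bar p$, whereas \cite{B21} asks this of every value. Hypothesis \ref{jump} holds if $\lambda=0$ or if $T$ is invertible. Hypothesis \ref{inw} is not used for uniqueness, and Hypothesis \ref{jump} is not used for bounded solutions.

We set
\[
E(x,p;y,V)=\la G(x,p),x-y\ra+\la F(x,p),p-V\ra .
\]
This expression is affine in $(y,V)$, and monotonicity of $(G,F)$ reads
\begin{equation}\label{Elow}
E(x,p;y,V)\ge-E(y,V;x,p)=\la G(y,V),x-y\ra+\la F(y,V),p-V\ra .
\end{equation}

\subsection{Admissible graphs}
For $S\subset\Omega\times\R^d$, let
\[
m(S)=\sup\{\la p,y-x\ra:(x,p)\in S,\ y\in\Omega\},
\]
with $m(\emptyset)=0$. This quantity is of the type considered by Fitzpatrick \cite{Fitz}. We call $S$ \emph{admissible} if $m(S)<\infty$. Bounded sets are admissible. If the closed ball of center $y$ and radius $\rho$ lies in $\Omega$, then using the point $y+\rho p/|p|$ gives
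\begin{equation}\label{coer}
\rho|p|\le\la p,x-y\ra+m(S)\qquad\text{for }(x,p)\in S .
\end{equation}
In particular $|p|\le m(S)/\operatorname{dist}(x,\partial\Omega)$ for $x\in\Oi$.

An \emph{initial datum} is a monotone map $U_0:\Oi\to K$ with admissible graph. It need not be continuous.

\begin{Lemma}\label{mid}
Let $U_0$ be an initial datum and $(x,p),(y,q)\in\Omega\times\R^d$. If $\la p-U_0(z),x-z\ra\ge0$ and $\la q-U_0(z),y-z\ra\ge0$ for all $z\in\Oi$, then $\la p-q,x-y\ra\ge0$.
\end{Lemma}
\begin{proof}
Take $c\in\Oi$, $\theta\in(0,1)$ and $z=(1-\theta)\frac{x+y}2+\theta c$. The sum of the two inequalities is
\[
\la p,x-z\ra+\la q,y-z\ra\ge\frac{2\theta}{1-\theta}\la U_0(z),z-c\ra\ge-\frac{2\theta}{1-\theta}\,m(U_0).
\]
Let $\theta\to0$.
\end{proof}

We shall use the following classical theorem \cite{Mignot,AA}. If $S$ is monotone and $S(x)\neq\emptyset$ for all $x$ in an open set, then for almost every $x$ in this set, $S(x)$ is a single point and every selection of $S$ is differentiable at $x$.

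\subsection{Perturbed minimization}
The next lemma is the finite dimensional case of Stegall's principle \cite{Steg}, which is also the tool of \cite{B21}.

\begin{Lemma}\label{steg}
Let $f:\R^n\to\R\cup\{+\infty\}$ be lower semicontinuous and not identically $+\infty$, with $f\ge\rho|\cdot|-C$ for some $\rho>0$. For almost every $a$ with $|a|<\rho$, the function $f+\la a,\cdot\ra$ has a unique minimizer.
\end{Lemma}
\begin{proof}
The minimum is attained and is a finite concave function of $a$ on $\{|a|<\rho\}$. Each minimizer is a supergradient of this function, which is differentiable almost everywhere.
\end{proof}

\section{Monotone solutions as graphs}

\subsection{The stationary case}
Suppose that $U$ is a smooth solution of \eqref{sme} and that $\la U(x)-V,x-y\ra$ has an interior minimum at $x_0$. After taking the scalar product of \eqref{sme} with $x_0-y$, the first order condition removes the derivatives of $U$. This is the observation behind \cite{B21}. We keep the resulting inequality, but we minimize over a graph and use only interior test points.

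\begin{Def}\label{defs}
A closed admissible set $\Gamma\subset\Omega\times K$ is a \emph{partial solution} of \eqref{sme} if the following holds. Whenever $(y,V)\in\Oi\times\Ki$ and $(x_0,p_0)$ is the unique minimizer of $\la p-V,x-y\ra$ over $\Gamma$, there exists $p'\in\Gamma(Tx_0)$ such that
\begin{equation}\label{ineqs}
r\la p_0,x_0-y\ra+\lambda\la p_0-T^*p',x_0-y\ra\ge E(x_0,p_0;y,V).
\end{equation}
It is a \emph{monotone solution} if, in addition, $\Gamma(x)\ne\emptyset$ for all $x\in\Oi$.
\end{Def}

\subsection{The time dependent case}

\begin{Def}\label{deft}
Let $\Gamma\subset[0,\infty)\times\Omega\times K$ be closed, with $\sup_{t\le\tau}m(\Gamma_t)<\infty$ for every $\tau$. It is a \emph{partial solution} of \eqref{me} if the following holds. Let $(y,V)\in\Oi\times\Ki$, let $I\subset(0,\infty)$ be a compact interval, and let $\varphi$ be smooth on $I$. If $(t_0,x_0,p_0)$ is the unique minimizer of
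\[
\la p-V,x-y\ra-\varphi(t)
\]
over $\Gamma\cap\{t\in I\}$, and $t_0\in\mathring I$, then there exists $p'\in\Gamma_{t_0}(Tx_0)$ such that
\begin{equation}\label{ineqt}
\varphi'(t_0)+r\la p_0,x_0-y\ra+\lambda\la p_0-T^*p',x_0-y\ra\ge E(x_0,p_0;y,V).
\end{equation}
It is a \emph{monotone solution} if, in addition, $\Gamma_t(x)\neq\emptyset$ for all $t\ge0$ and $x\in\Oi$. It \emph{starts from} the initial datum $U_0$ if
\[
\la p-U_0(y),x-y\ra\ge0\qquad\text{for all }(x,p)\in\Gamma_0,\ y\in\Oi .
\]
\end{Def}

A set $\Gamma$ satisfies Definition \ref{defs} if and only if $[0,\infty)\times\Gamma$ satisfies Definition \ref{deft}. Indeed, a minimum over such a product forces $\varphi'(t_0)=0$, and conversely one can take $\varphi(t)=-(t-t_0)^2$.

\begin{Rem}\label{old}
Let $U$ be a continuous monotone solution in the sense of \cite{B21}, with or without optimal stopping or impulse control, and let $K$ be the corresponding set of Section 4. For large $R$, its graph over $\Omega=B_R$ is a monotone solution in our sense, with $p'=U(Tx_0)$. In the time dependent case, it suffices to note that a strict minimum in $(t,x)$ is strict in each variable separately. Remark \ref{converse} gives a converse.
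\end{Rem}

\subsection{Comparison and uniqueness}

\begin{Theorem}\label{comp}
For $i=1,2$, let $\Gamma^i$ be a partial solution of \eqref{me} with coefficients $(G_i,F_i)$ satisfying Hypothesis \ref{mon}. Assume Hypothesis \ref{jump}, or that both sets are bounded on bounded time intervals. Let $\kappa\ge0$ be such that
\[
E_1(x,p;y,q)+E_2(y,q;x,p)\ge-\kappa\qquad\text{on }(\Omega\times K)^2 .
\]
Let $\omega(t)$ be the least nonnegative number such that $\la p-q,x-y\ra\ge-\omega(t)$ for all $(x,p)\in\Gamma^1_t$ and $(y,q)\in\Gamma^2_t$. Then
\[
\omega(t)\le e^{-rt}\omega(0)+\kappa\int_0^te^{-rs}\,ds .
\]
For two partial solutions of \eqref{sme}, the corresponding number satisfies $\omega\le\kappa/r$.
\end{Theorem}

One can take $\kappa=0$ for equal coefficients, and $\kappa=\operatorname{diam}(\Omega)\sup|G_1-G_2|$ if $F_1=F_2$.

\begin{proof}
Write $W=\la p-q,x-y\ra$. For $(x,p)\in\Gamma^1_t$ and $(y,q)\in\Gamma^2_s$ we have $W\ge-m(\Gamma^1_t)-m(\Gamma^2_s)$, so $\omega$ is finite. The stationary statement therefore follows from the other one.

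Let $\psi(t)$ be the claimed bound, so that $\psi'+r\psi=\kappa$, and suppose that the bound fails. Then there are $\tau,\sigma>0$ such that, with $\chi(t)=\psi(t)+\sigma/(\tau-t)$,
\[
\mu_0:=\inf\{W+\chi(t): 0\le t<\tau,\ (x,p)\in\Gamma^1_t,\ (y,q)\in\Gamma^2_t\}\in(-\infty,0).
\]
Note that $\chi'+r\chi\ge\kappa+\sigma/\tau^2$.

\emph{Step 1: penalization.} Fix $c\in\Oi$ and $\bar q\in\Ki$. By \eqref{coer} there are $\rho,C_0>0$ such that
\[
P(x,p):=\la p-\bar q,x-c\ra+C_0\ge\rho|p|\qquad\text{on }\Gamma^1_t\cup\Gamma^2_t,\ t\le\tau .
\]
For $\theta\in(0,1)$, let $\mu_\theta$ be the infimum of
\[
Z=W+\theta P(x,p)+\theta P(y,q)+\chi(t)
\]
over the set used for $\mu_0$. Then $\mu_\theta\downarrow\mu_0$ as $\theta\downarrow0$. Take $\theta$ so small that $\mu_\theta<0$. At any minimizer of $Z$ we have
\begin{equation}\label{pen}
W+\chi(t)\le\mu_\theta,\qquad\theta\rho(|p|+|q|)\le\mu_\theta-\mu_0 .
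\end{equation}
We also have $t>0$ there, because $W+\chi(0)>0$ on $\Gamma^1_0\times\Gamma^2_0$.

\emph{Step 2: doubling of the time variable.} Keep $\theta$ fixed. For large $j$, Lemma \ref{steg} gives a linear form $\ell_j$ in $(t,x,p,s,y,q)$, of norm at most $1/j$, such that $Z+j(t-s)^2+\ell_j$ has a unique minimizer $(t_j,x_j,p_j,s_j,y_j,q_j)$ over
\[
(t,x,p)\in\Gamma^1,\quad(s,y,q)\in\Gamma^2,\quad t<\tau,\quad s\le\tau .
\]
The minimum is at most $\mu_\theta+o(1)$. Hence $p_j$ and $q_j$ are bounded, $t_j$ stays away from $\tau$, and $t_j-s_j\to0$. Along a subsequence the minimizers converge to a point $(t,x,p,t,y,q)$ at which $Z=\mu_\theta$. In particular $0<t_j,s_j<\tau$ for large $j$.

Freeze the last three variables at $(s_j,y_j,q_j)$. Up to a constant, the function that we minimize is then $1+\theta$ times a test function of Definition \ref{deft}, whose parameters $(Y_j,V_j)$ converge to
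\[
(Y,V)=\frac{(y,q)+\theta(c,\bar q)}{1+\theta}\in\Oi\times\Ki .
\]
So \eqref{ineqt} applies to $\Gamma^1$ for large $j$, with some $p'_j\in\Gamma^1_{t_j}(Tx_j)$. Symmetrically, it applies to $\Gamma^2$ with some $q_j'\in\Gamma^2_{s_j}(Ty_j)$ and with parameters $(X_j,V'_j)$ converging to
\[
(X,V')=\frac{(x,p)+\theta(c,\bar q)}{1+\theta}.
\]

Multiply the two inequalities by $1+\theta$ and add them. The time derivatives add up to $-\chi'(t_j)+o(1)$. All the other terms are bounded in $j$, except possibly those containing $p_j'$ and $q'_j$. If $\lambda>0$, it follows that
\[
\la p_j',Tx_j-TY_j\ra+\la q_j',Ty_j-TX_j\ra
\]
is bounded above. Under Hypothesis \ref{jump} the points $TY$ and $TX$ are interior, so $p'_j$ and $q_j'$ are bounded by \eqref{coer}. Under the other assumption they are bounded as well. If $\lambda=0$ we take $p_j'=p_j$ and $q_j'=q_j$.

Passing to the limit, we find $p'\in\Gamma^1_t(Tx)$ and $q'\in\Gamma^2_t(Ty)$ such that, with $W'=\la p'-q',Tx-Ty\ra$,
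\begin{multline*}
-\chi'(t)+(r+\lambda)\big[W+\theta\la p,x-c\ra+\theta\la q,y-c\ra\big]\\
-\lambda\big[W'+\theta\la p',Tx-Tc\ra+\theta\la q',Ty-Tc\ra\big]\\
\ge E_1(x,p;y,q)+E_2(y,q;x,p)+\theta E_1(x,p;c,\bar q)+\theta E_2(y,q;c,\bar q).
\end{multline*}

\emph{Step 3: conclusion.} By admissibility, $\la p',Tx-Tc\ra$ and $\la q',Ty-Tc\ra$ are bounded below independently of $\theta$. Using also \eqref{Elow}, we get
\[
-\chi'(t)+(r+\lambda)W-\lambda W'\ge-\kappa-C\theta(1+|p|+|q|),
\]
with $C$ independent of $\theta$. Now $W'\ge\mu_0-\chi(t)$ by the definition of $\mu_0$. Together with \eqref{pen} and $\mu_\theta<0$, this yields
\[
\frac{\sigma}{\tau^2}\le\chi'(t)+r\chi(t)-\kappa\le\lambda(\mu_\theta-\mu_0)+C\theta+\frac C\rho(\mu_\theta-\mu_0).
\]
The right hand side tends to $0$ with $\theta$, a contradiction.
\end{proof}

\begin{Cor}\label{uniq}
Assume Hypotheses \ref{mon} and \ref{jump}. If $\Gamma$ and $\Gamma'$ are monotone solutions of \eqref{me} starting from the same initial datum, then $\Gamma_t\cup\Gamma'_t$ is monotone for every $t$. Hence, for every $t$ and almost every $x$, $\Gamma_t(x)$ and $\Gamma'_t(x)$ are the same single point. The same holds for two monotone solutions of \eqref{sme}. Hypothesis \ref{jump} can be omitted for solutions which are bounded on bounded time intervals.
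\end{Cor}
\begin{proof}
Apply Theorem \ref{comp} with $\kappa=0$ to the pairs $(\Gamma,\Gamma)$, $(\Gamma,\Gamma')$ and $(\Gamma',\Gamma')$. In the time dependent case, $\omega(0)=0$ by Lemma \ref{mid}.
\end{proof}

We call \emph{value function} any selection $U(t,x)\in\Gamma_t(x)$, $x\in\Oi$, of a monotone solution, and likewise in the stationary case. For each $t$ it is determined almost everywhere.

\begin{Rem}\label{converse}
Suppose that, in Corollary \ref{uniq}, the stationary value function extends to a continuous map $U$ on $\Omega$. Then $\Gamma$ contains the graph of $U$, and monotonicity gives $\Gamma(x)\subset U(x)+N_\Omega(x)$. For $y\in\Oi$, a nonzero normal component strictly increases $\la p-V,x-y\ra$, and a normal component in $p'$ can only decrease the left side of \eqref{ineqs}. So \eqref{ineqs} holds at strict minima over the graph of $U$, with $p'=U(Tx_0)$. By Lemma \ref{steg} and continuity, this extends to all $(y,V)\in\Omega\times K$. This is the inequality required in \cite{B21}.
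\end{Rem}

\subsection{Stability}

\begin{Prop}\label{stab}
Assume Hypothesis \ref{jump}. Let $\Gamma^k$ be monotone solutions of \eqref{me} with continuous coefficients $(G_k,F_k)$ converging locally uniformly to $(G,F)$. Suppose that $\sup_k\sup_{t\le\tau}m(\Gamma^k_t)<\infty$ for every $\tau$. Then the upper limit $\Gamma$ of the $\Gamma^k$ is a monotone solution of \eqref{me} with coefficients $(G,F)$.
\end{Prop}
\begin{proof}
The bound on $m$ passes to $\Gamma$, and \eqref{coer} shows that $\Gamma_t(x)\ne\emptyset$ for $x\in\Oi$. Let $y,V,I,\varphi$ and $\xi_0=(t_0,x_0,p_0)$ be as in Definition \ref{deft}. Pass to a subsequence along which $\xi_0$ is a limit of points of $\Gamma^k$. By Lemma \ref{steg} there are $(y_k,V_k,a_k)\to(y,V,0)$ such that
\[
\la p-V_k,x-y_k\ra-\varphi(t)-a_kt
\]
has a unique minimizer $\xi_k=(t_k,x_k,p_k)$ over $\Gamma^k\cap\{t\in I\}$. The minima are asymptotically no larger than the value of the original test function at $\xi_0$. So $\xi_k$ is bounded by \eqref{coer}, and its cluster points minimize the original test function over $\Gamma\cap\{t\in I\}$. Thus $\xi_k\to\xi_0$.

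Write \eqref{ineqt} at $\xi_k$, with some $p_k'$. If $\lambda>0$, it bounds $\la p_k',Tx_k-Ty_k\ra$ from above. Since $Ty\in\Oi$, the sequence $p'_k$ is bounded by \eqref{coer}. If $\lambda=0$ we take $p_k'=p_k$. We can now pass to the limit.
\end{proof}

\section{Existence of monotone solutions}

\begin{Theorem}\label{main}
Assume Hypotheses \ref{mon}, \ref{inw} and \ref{jump}.
\begin{enumerate}
\item For every $r\ge0$ and every initial datum $U_0$, equation \eqref{me} has a monotone solution starting from $U_0$. It is unique in the sense of Corollary \ref{uniq}. Its value function $U$ belongs to $C([0,\infty);L^1_{loc}(\Oi))$, and $U(0,\cdot)=U_0$ almost everywhere.
\item For every $r>0$, equation \eqref{sme} has a monotone solution, unique in the same sense. Its value function $U_\infty$ and the function $U$ of (i) satisfy, for some $C$,
\[
\la U(t,x)-U_\infty(y),x-y\ra\ge-Ce^{-rt}\qquad\text{for all }t\ge0,\ x,y\in\Oi .
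\]
\end{enumerate}
\end{Theorem}

The proof occupies the next three subsections. Replacing $U$ by $U-\bar p$ translates $K$ and the variable $p$, and adds a constant vector to $G$. So we may assume that $\bar p=0\in K$.

\subsection{A time discretization}
Let $h>0$ be small, with $h(1+r+\lambda)\le1/2$. Let $(\hat G_h,\hat F_h)$ satisfy Hypothesis \ref{mon} and Hypothesis \ref{inw} with $\bar p=0$ and a constant independent of $h$. Assume that it converges locally uniformly to $(G,F)$ as $h\to0$. For Theorem \ref{main} the choice $(\hat G_h,\hat F_h)=(G,F)$ is enough. Another choice is made in Section 4. Set
\[
G_h(x,p)=\hat G_h(x,p)+h^2x,\qquad F_h(x,p)=\hat F_h(x,p)+h^2p,
\]
and let $E_h$ be the corresponding function $E$. Then
\begin{equation}\label{Ehlow}
E_h(z,p;y,V)\ge\la G_h(y,V),z-y\ra+\la F_h(y,V),p-V\ra+h^2|p-V|^2 .
\end{equation}

We construct continuous monotone maps $U^n=U^n_h:\Omega\to K$. Fix a smooth probability density $\eta$ with compact support in $\Oi$, and let
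\[
U^0(x)=\int U_0\big((1-h)x+ha\big)\,\eta(a)\,da .
\]
The map $U_0$ is measurable and locally bounded on $\Oi$. Hence $U^0$ is continuous, monotone and $K$-valued. Moreover $m(U^0)\le m(U_0)/(1-h)$.

Given $U^n$, the map
\[
\tilde U^n(z)=\big(1-h(r+\lambda)\big)U^n(z)+h\lambda\,T^*U^n(Tz)
\]
is continuous and monotone on $\Omega$. For $x\in\Omega$, we look for $(z,p)\in\Omega\times K$ such that
\begin{equation}\label{scheme}
\begin{cases}
\zeta:=p-\tilde U^n(z)-hG_h(z,p)\in N_\Omega(z),\\
\nu:=x-z-hF_h(z,p)\in N_K(p).
\end{cases}
\end{equation}
This is the variational inequality on $\Omega\times K$ for the map
\[
(z,p)\mapsto\big(\tilde U^n(z)+hG_h(z,p)-p,\ z-x+hF_h(z,p)\big).
\]
The part $(-p,z)$ is skew, so this map is continuous and strongly monotone with constant $h^3$. A variational inequality for a continuous strongly monotone map on a nonempty closed convex subset of $\R^n$ has exactly one solution \cite[Chapter I]{KS}. We define $U^{n+1}(x)=p$.

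Testing the variational inequalities for two points $x_1,x_2$ against each other's solutions gives
\[
\la p_1-p_2,x_1-x_2\ra\ge h^3|p_1-p_2|^2 .
\]
So $U^{n+1}$ is monotone and continuous, and the induction goes on.

For $(y,V)\in\Omega\times K$, put $\phi^n(x)=\la U^n(x)-V,x-y\ra$. The inequality $\la\zeta,z-y\ra+\la\nu,p-V\ra\ge0$ expands to
\begin{equation}\label{key}
\begin{aligned}
\phi^{n+1}(x)\ge{}&\phi^n(z)-h(r+\lambda)\la U^n(z),z-y\ra\\
&+h\lambda\la U^n(Tz),Tz-Ty\ra+hE_h(z,p;y,V).
\end{aligned}
\end{equation}

\subsection{The a priori estimate}

\begin{Lemma}\label{apriori}
Let $m_n=m(U^n)$. There is $C$, independent of $n$ and of small $h$, such that
\[
m_n\le2m(U_0)+C\min(nh,1/r),\qquad h^3\sup_\Omega|U^{n+1}|^2\le m_n+Ch,
\]
where $1/r=\infty$ if $r=0$.
\end{Lemma}
\begin{proof}
Let $x\in\Omega$ and let $(z,p)$ solve \eqref{scheme}. Choose $y$ which maximizes $\la p,\cdot\ra$ on $\Omega$, so that $p\in N_\Omega(y)$, and take $V=0$. Hypothesis \ref{inw} and \eqref{Ehlow} give $E_h(z,p;y,0)\ge-C+h^2|p|^2$. Both $\la U^n(z),z-y\ra$ and $\la U^n(Tz),Tz-Ty\ra$ are at least $-m_n$. So \eqref{key} gives
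\[
0\le\max_{y'\in\Omega}\la p,y'-x\ra\le(1-rh)m_n+Ch-h^3|p|^2 .
\]
This is the second estimate. It also shows that $m_{n+1}\le(1-rh)m_n+Ch$, which gives the first.
\end{proof}

We note one consequence. If $(y,V)$ is fixed and $nh$ and $p=U^{n+1}(x)$ stay bounded, then \eqref{key}, \eqref{Ehlow} and the lemma give
\begin{equation}\label{key2}
\phi^{n+1}(x)\ge\big(1-h(r+\lambda)\big)\phi^n(z)-Ch .
\end{equation}

\subsection{Passage to the limit}

\begin{proof}[Proof of Theorem \ref{main}]
Let $\Gamma$ be the set of all limits of sequences $(n_kh_k,x_k,U^{n_k}_{h_k}(x_k))$ with $h_k\to0$. It is closed. By Lemma \ref{apriori},
\begin{equation}\label{mbound}
m(\Gamma_t)\le2m(U_0)+C\min(t,1/r).
\end{equation}
By the same lemma and \eqref{coer}, $\Gamma_t(x)\neq\emptyset$ for $x\in\Oi$.

\emph{Step 1: the inequality.} Let $y,V,I,\varphi$ and $(t_0,x_0,p_0)$ be as in Definition \ref{deft}. Choose $h=h_k\to0$ along which $(t_0,x_0,p_0)$ is such a limit. Let $(n_k+1,x_k)$ minimize $\phi^n(x)-\varphi(nh)$ over $nh\in I$ and $x\in\Omega$. Let $(z_k,p_k)$ be the solution of \eqref{scheme} for $n_k$ and $x_k$. As in the proof of Proposition \ref{stab}, the bound \eqref{coer} and the uniqueness of the minimizer give
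\[
(n_kh,x_k,p_k)\to(t_0,x_0,p_0).
\]

The point $z_k$ is not a priori close to $x_k$, because $\nu$ may be large. Put $w_k=U^{n_k}(z_k)$. By \eqref{key2},
\[
\limsup_k\,\la w_k-V,z_k-y\ra\le\la p_0-V,x_0-y\ra .
\]
So $w_k$ is bounded by \eqref{coer}, and every cluster point of $(n_kh,z_k,w_k)$ minimizes the test function over $\Gamma\cap\{t\in I\}$. Therefore $(z_k,w_k)\to(x_0,p_0)$.

For large $k$ we have $n_kh\in I$, so minimality gives
\[
\phi^{n_k+1}(x_k)-\phi^{n_k}(z_k)\le\varphi((n_k+1)h)-\varphi(n_kh).
\]
With $w_k'=U^{n_k}(Tz_k)$, we deduce from \eqref{key} that
\begin{multline*}
\frac{\varphi((n_k+1)h)-\varphi(n_kh)}h+(r+\lambda)\la w_k,z_k-y\ra-\lambda\la w'_k,Tz_k-Ty\ra\\
\ge E_h(z_k,p_k;y,V).
\end{multline*}
If $\lambda>0$, this bounds $\la w_k',Tz_k-Ty\ra$ from above. Since $Ty\in\Oi$, the sequence $w_k'$ is bounded. If $\lambda=0$ then $w_k'=w_k$. A subsequence of $w'_k$ converges to some $p'\in\Gamma_{t_0}(Tx_0)$, and \eqref{ineqt} follows.

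\emph{Step 2: the initial condition.} Fix $y\in\Oi$ and $V=U_0(y)$. Constants in this step may depend on $y$. For $x\in\Omega$ and $a$ in the support of $\eta$, put
\[
x_h=(1-h)x+ha,\qquad e=\la U_0(x_h)-V,x_h-y\ra\ge0 .
\]
By \eqref{coer}, $|U_0(x_h)-V|\le C(1+e)$. Since $(1-h)(x-y)=x_h-y-h(a-y)$, for small $h$ we have
\[
(1-h)\la U_0(x_h)-V,x-y\ra\ge e-Ch(1+e)\ge-Ch .
\]
Let $l_n=\min_\Omega\phi^n$. We have just shown that $l_0\ge-Ch$. Also $l_n\le\phi^n(y)=0$. So for $nh\le1$, the value of $U^{n+1}$ at a minimizer of $\phi^{n+1}$ is bounded, by \eqref{coer}. Then \eqref{key2} gives
\[
l_{n+1}\ge(1-h(r+\lambda))\,l_n-Ch\ge l_n-Ch .
\]
Thus $l_n\ge-C(n+1)h$. In the limit, $\la p-U_0(y),x-y\ra\ge0$ on $\Gamma_0$, so $\Gamma$ starts from $U_0$.

Uniqueness is Corollary \ref{uniq}. Since $\Gamma$ is closed and locally bounded over $[0,\infty)\times\Oi$, the function $U$ is continuous at every $(t,x)$ for which $\Gamma_t(x)$ is a single point. Dominated convergence then gives continuity in $L^1_{loc}$. Finally $\Gamma_0\cup U_0$ is monotone, so $U(0,\cdot)=U_0$ almost everywhere. This proves (i).

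\emph{Step 3: the stationary equation.} Let $r>0$ and let $\Gamma$ be the solution built from $U_0=0$. By \eqref{mbound}, $\sup_tm(\Gamma_t)<\infty$. Let $\Gamma_\infty$ be the set of limits of points $(x_k,p_k)\in\Gamma_{t_k}$ with $t_k\to\infty$. It is closed and admissible, and $\Gamma_\infty(x)\neq\emptyset$ for $x\in\Oi$.

Let $(x_0,p_0)$ be a unique minimizer over $\Gamma_\infty$, as in Definition \ref{defs}, and choose times $t_k\to\infty$ which realize it as a limit. The translates $\Gamma^k_t=\Gamma_{t+t_k-1}$ are monotone solutions of \eqref{me}. By Proposition \ref{stab}, so is their upper limit. This upper limit is contained in $[0,\infty)\times\Gamma_\infty$ and contains $(1,x_0,p_0)$. Testing it with $\varphi(t)=-(t-1)^2$ gives \eqref{ineqs}. So $\Gamma_\infty$ is a monotone solution of \eqref{sme}. The rest of (ii) follows from Corollary \ref{uniq} and Theorem \ref{comp}.
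\end{proof}

\begin{Rem}\label{bdd}
In this proof and in that of Proposition \ref{stab}, Hypothesis \ref{jump} serves only to bound $w_k'$ and $p_k'$. Without it, (i) remains true among solutions bounded on bounded time intervals, provided the $U^n_h$ are bounded on bounded time intervals, uniformly for small $h$. So does (ii), if the resulting bound on $\Gamma_t$ does not depend on $t$.
\end{Rem}

\subsection{The equation in the pointwise sense}
The consistency result of \cite{B21} assumes $U\in W^{2,\infty}$ and $D_xU>0$. The scheme allows us to remove both conditions.

\begin{Prop}\label{ae}
Assume Hypotheses \ref{mon}, \ref{inw} and \ref{jump}. Let $U$ be as in Theorem \ref{main}, and let $t_0>0$ and $x_0\in\Oi$. Suppose that $U$ is differentiable at $(t_0,x_0)$, that $U(t_0,x_0)\in\Ki$, and that $x\mapsto T^*U(t_0,Tx)$ is continuous at $x_0$. Then \eqref{me} holds at $(t_0,x_0)$.

In particular, $U_\infty$ satisfies \eqref{sme} almost everywhere in $\{U_\infty\in\Ki\}$, hence almost everywhere in $\Omega$ if $K=\R^d$.
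\end{Prop}
\begin{proof}
Let $p_0$, $b$ and $A$ be the values of $U$, $\partial_tU$ and $D_xU$ at $(t_0,x_0)$. Let $\Gamma$ be the solution given by the scheme. By Corollary \ref{uniq},
\[
\la p-U(t,x'),x-x'\ra\ge0\qquad\text{for }(t,x,p)\in\Gamma,\ x'\in\Oi .
\]
Taking $t=t_0$ and letting $x'\to x_0$ along all directions gives $\Gamma_{t_0}(x_0)=\{p_0\}$. The same argument at the points $Tx'$ gives $T^*\Gamma_{t_0}(Tx_0)=\{T^*U(t_0,Tx_0)\}$.

Next, let $\delta=|t-t_0|+|x-x_0|$, and take $x'=x+\epsilon\delta e$ with $e$ a unit vector. We get
\[
\la p,e\ra\le\la p_0+(t-t_0)b+A(x-x_0),e\ra+\epsilon\delta\|A\|+o(\delta).
\]
As $e$ and $\epsilon>0$ are arbitrary,
\begin{equation}\label{taylor}
p=p_0+(t-t_0)b+A(x-x_0)+o(\delta)\qquad\text{for }(t,x,p)\in\Gamma .
\end{equation}

By local boundedness and the definition of $\Gamma$, as $(h,nh,x)\to(0,t_0,x_0)$ we have
\[
U^n_h(x)\to p_0,\qquad T^*U_h^n(Tx)\to T^*U(t_0,Tx_0).
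\]
Near this limit we have $p\in\Ki$ in \eqref{scheme}, so $\nu=0$. Then $z=x+O(h)$ is interior, so $\zeta=0$. Therefore
\[
z=x-h\big(F(x_0,p_0)+o(1)\big),\qquad U^n(z)=U^{n+1}(x)-h\big(B+o(1)\big),
\]
where $B=G(x_0,p_0)-(r+\lambda)p_0+\lambda T^*U(t_0,Tx_0)$.

For small $s>0$, start from $x_0$ at step $\lfloor t_0/h\rfloor$, iterate $x\mapsto z$ a total of $\lfloor s/h\rfloor$ times, and let $h\to0$. This produces a point
\[
\big(t_0-s,\ x_0-sF(x_0,p_0)+o(s),\ p_0-sB+o(s)\big)\in\Gamma .
\]
Comparing with \eqref{taylor} gives $b+AF(x_0,p_0)=B$, which is \eqref{me}.

For the last claim, view the stationary solution as a solution of \eqref{me} starting from $U_\infty$. The maps $U_\infty$ and $x\mapsto T^*U_\infty(Tx)$ are monotone on $\Oi$, hence differentiable almost everywhere.
\end{proof}

\section{The orthant, optimal stopping and impulse control}
We now consider the setting of \cite{B21}, where $x\in\Od$ lists the masses of players in each state. The three problems studied there correspond to
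\[
K=\R^d,\qquad K=\{p:p_i\le0\ \forall i\},\qquad K=\{p:p_i\le p_j+k_{ij}\ \forall i\neq j\}.
\]
The first is the standard game and the second is optimal stopping. The third is impulse control, with jump costs $k_{ij}\in(0,+\infty]$, and we assume nothing about cycles. In each case $K$ contains $0$, has nonempty interior, and satisfies $K-\mathbf 1\subset K$.

The next assumption gathers Hypotheses 1--3 of \cite{B21}, which are those of its main uniqueness theorem, for continuous coefficients.

\begin{hyp}\label{orth}
The map $(G,F)$ is continuous and monotone on $\Od\times K$, and $F^i(x,p)\le0$ when $x_i=0$. There is $R_0>0$ such that $\sum_iF^i(x,p)\ge0$ when $|x|_1\ge R_0$. The map $T$ is linear and $T(B_{R_0})\subset B_{R_0}$.
\end{hyp}

The last condition means that $T$ has nonnegative entries and column sums at most $1$.

\begin{Theorem}\label{orthant}
Let $K$ be one of the three sets above, and let $U_0:\Od\to K$ be monotone and locally bounded. Assume Hypothesis \ref{orth} and one of the following conditions.
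\begin{enumerate}
\item[(a)] The matrix $T$ has no zero row.
\item[(b)] There are $L\ge0$ and, for each $R$, a constant $C_R$ such that
\[
\operatorname{sgn}(p_i)\,G^i(x,p)\le C_R+L|p_i|\quad\text{whenever }x\in B_R,\ p\in K,\ |p_i|=|p|_\infty>0 .
\]
For the stationary equation, $r>L$.
\end{enumerate}
Then the conclusions of Theorem \ref{main} hold on $\Omega=B_R$ for every $R\ge R_0$. Under (b) they hold among solutions bounded on bounded time intervals.

The value functions for different $R$ agree almost everywhere on their common domain, and so define one value function on $\Od$. Any continuous monotone solution in the sense of \cite{B21} coincides with it almost everywhere.
\end{Theorem}
\begin{proof}
The cone $N_{B_R}(y)$ is generated by the vectors $-e_i$ with $y_i=0$, together with $\mathbf 1$ if $|y|_1=R$. So Hypothesis \ref{inw} holds on $B_R$ with $\bar p=0$ and $C=0$. Under (a), Hypothesis \ref{jump} holds too, and Theorem \ref{main} applies.

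Fix $c\in\mathring B_{R_0}$ and take $\eta$ supported in $\mathring B_{R_0}$. We run the scheme with
\[
\hat G_h=G-h^{1/4}p,\qquad\hat F_h=F+h^{1/4}(x-c).
\]
This pair is monotone, and it satisfies Hypothesis \ref{inw} with $C=0$ on every $B_R$, $R\ge R_0$.

\emph{Independence of $R$.} Fix $\tau$ and $R'\ge R\ge R_0$, and consider \eqref{scheme} on $\Omega=B_{R'}$ for $nh\le\tau$. Lemma \ref{apriori} gives $h^2|p|\le Ch^{1/2}$. Hence, for small $h$,
\begin{equation}\label{strict}
F^i_h(z,p)<0\ \text{ if }z_i=0,\qquad\sum_iF_h^i(z,p)>0\ \text{ if }|z|_1\ge R_0 .
\end{equation}
Since $p-\mathbf 1\in K$, we have $\sum_i\nu_i\ge0$. So $|z|_1\ge R_0$ implies $|z|_1<|x|_1$. In particular $x\in B_R$ implies $|z|_1<R$, and then $(z,p)$ also solves \eqref{scheme} on $B_R$.

As $T(B_R)\subset B_R$, an induction shows that the schemes on $B_R$ and $B_{R'}$ coincide on $B_R$ for $nh\le\tau$. The limit graphs therefore coincide over $\mathring B_R$. So do the stationary graphs built from them in Step 3 of the proof of Theorem \ref{main}.

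\emph{The bound under (b).} Take $R'=R$. Since $|z|_1<R$, we have $\zeta_i\le0$ for all $i$, and $\zeta_i=0$ if $z_i>0$. Let $i$ be such that $|p_i|=|p|_\infty>0$.

If $p_i<0$, then for each of the three sets $K$ we have $p+se_i\in K$ for small $s>0$. So $\nu_i\le0$. This forces $z_i>0$, since otherwise $\nu_i=x_i-hF^i_h(z,p)>0$ by \eqref{strict}. Hence $\zeta_i=0$.

Thus $\operatorname{sgn}(p_i)\zeta_i\le0$ whatever the sign of $p_i$. Since $|T^*w|_\infty\le|w|_\infty$, the first line of \eqref{scheme} gives
\[
|p|_\infty\le(1-rh)\sup_{B_R}|U^n|_\infty+h\big(C_R+R+L|p|_\infty\big).
\]
So the $U^n_h$ are bounded for $nh\le\tau$ and small $h$, and the bound does not depend on $\tau$ if $r>L$. Remark \ref{bdd} applies.

The last claim follows from Remark \ref{old} and Corollary \ref{uniq}.
\end{proof}

\begin{Rem}
Condition (a) says that a common shock does not systematically empty a state. It holds when $\lambda=0$. Condition (b) holds for Lipschitz $G$. It holds with $L=0$ for the usual couplings $G^i(x,p)=f_i(x)-\sum_{j\ne i}H((p_j-p_i)_-)$ with $H$ bounded below. For these, every $T$ allowed by Hypothesis \ref{orth} and every $r>0$ are covered.
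\end{Rem}

\begin{Rem}
We require $U_0$ to take values in $K$. For optimal stopping, \cite{B21} allows any $U_0$ and starts from $\min(U_0,0)$. This truncation is covered when it is monotone, but it need not be, as $U_0(x)=(x_1+x_2,\,x_1+x_2-1)$ shows.
\end{Rem}

\section{Two discontinuous solutions}
In this section $K=\R^d$ and $\lambda=0$. Fix $f\in C_c^\infty(\R)$ with $f(s)=s$ on $[-2,2]$. Fix also a smooth function $g$ which vanishes on $[-1,1]$, such that $g'$ has compact support and
\[
g'\ge2\|f\|_\infty|f''| .
\]
In particular $g$ is bounded. We write $\xi=x-\bar x$, where $\bar x=A\mathbf 1$ and $A\ge2$ is large.

In both examples, $F$ and $G$ are smooth and globally Lipschitz, and $F^i-\xi_i$ is bounded independently of $A$. We choose $A$ so that $|F^i-\xi_i|\le A$. The sign conditions of Hypothesis \ref{orth} then hold with $R_0=2dA$. We work on any $B_R$ with $R\ge R_0$.

\subsection{A small discount rate}
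Let
\[
F^i=\xi_i-2f(\xi_i)f'(p_i)+g(p_i),\qquad G^i=\xi_i-p_i+2f'(\xi_i)f(p_i)+g(\xi_i).
\]

\begin{Prop}\label{ex1}
These coefficients satisfy Hypothesis \ref{orth}, and they are strongly monotone in $x$ as required in \cite[Hypothesis 4]{B21}. For $0<r\le1$, the value function of \eqref{sme} satisfies
\[
\la U_\infty(x),x-\bar x\ra\ge|x-\bar x| .
\]
Consequently \eqref{sme} has no continuous monotone solution.
\end{Prop}
\begin{proof}
We compute $\partial_{p_i}G^i+\partial_{x_i}F^i=0$ and
\[
\partial_{x_i}G^i=1+2f''(\xi_i)f(p_i)+g'(\xi_i)\ge1,\qquad\partial_{p_i}F^i=g'(p_i)-2f(\xi_i)f''(p_i)\ge0 .
\]
This gives the monotonicity claims.

For $|p|\le1$ we have $F(\bar x,p)=0$ and $G(\bar x,p)=p$. Let $S=\{\bar x\}\times\{|p|\le1\}$. At a minimizer $(\bar x,p_0)$ of $\la p-V,x-y\ra$ over $S$,
\[
E(\bar x,p_0;y,V)=\la p_0,\bar x-y\ra=-|\bar x-y|\le0 .
\]
So \eqref{ineqs} holds when $r\le1$, and $S$ is a partial solution. Theorem \ref{comp} gives $\la U_\infty(x)-p,x-\bar x\ra\ge0$ for all $|p|\le1$, which is the stated inequality. No function continuous at $\bar x$ satisfies it, as one sees by taking $x=\bar x\pm se_1$ and letting $s\to0$.
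\end{proof}

\subsection{Loss of continuity in finite time}
Let $d=2$, $r=0$ and $J(v_1,v_2)=(-v_2,v_1)$. Put
\[
j(p)=\big(-f'(p_1)f(p_2),\ f(p_1)f'(p_2)\big),
\]
and let $U_0(x)=J\xi$ and
\[
F^i=\xi_i-f(\xi_i)f'(p_i)+g(p_i)+j^i(p),\qquad G^i=-p_i+f'(\xi_i)f(p_i)+g(\xi_i).
\]

\begin{Prop}\label{ex2}
These data are smooth, Lipschitz and monotone, and Hypothesis \ref{orth} holds. The value function of \eqref{me} satisfies
\[
\la U(1,x),x-\bar x\ra\ge|x-\bar x| .
\]
Consequently \eqref{me} has no continuous monotone solution.
\end{Prop}
\begin{proof}
We have $\partial_{p_i}G^i+\partial_{x_i}F^i=0$ and $\partial_{p_2}F^1+\partial_{p_1}F^2=0$. So the symmetric part of the Jacobian of $(G,F)$ is diagonal. Its entries are nonnegative by the choice of $g$. The map $U_0$ is monotone because $J$ is skew.

For $|\xi|,|p|\le1$ we have $G=0$ and $F=Jp$. Consider
\[
S=\{(t,\ \bar x+(1-t)v,\ Jv):0\le t\le1,\ |v|\le1\}.
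\]
Since $J^2=-\mathrm{Id}$, each curve with $v$ fixed solves $\dot x=F$, $\dot p=G$. Suppose that $\la p-V,x-y\ra-\varphi(t)$ has a minimum on $S$ at a time $t_0\in(0,1]$. Its left derivative along the curve through the minimizer is nonpositive, and this is \eqref{ineqt}. So $S$ is a partial solution.

The set $S_0$ lies in the graph of $U_0$ over $\mathring B_R$, so Theorem \ref{comp} applies with $\omega(0)=0$. As $S_1=\{\bar x\}\times\{|p|\le1\}$, we conclude as in Proposition \ref{ex1}.
\end{proof}

\section{Conclusion and future perspectives}
On a compact convex set, monotone master equations in finite state space are well posed without any regularity estimate, provided that solutions are taken to be graphs. Assumptions such as strong monotonicity and a large discount rate then decide whether the solution is continuous, and no longer whether it exists.

Several cases are not covered. We have no existence result when $T$ sends $\Omega$ into its boundary and no uniform bound is available, because an admissible graph may have no trace there. On the orthant we use the bound on the growth of the mass in Hypothesis \ref{orth} also for \eqref{me}, whereas the Lipschitz existence result \cite[Proposition 1.3]{B21} does without it. Finally, our compactness argument is finite dimensional, and we have not treated continuous state spaces or a Brownian common noise.

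\end{document}
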